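\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Deff}{Definition}

\newcommand{\N}{\mathcal N}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{McShane's Cantor Set, Using Every Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deleting the gaps of McShane's Identity from a horocycle leaves a Cantor set of Hausdorff dimension zero. We determine its Hausdorff measure for every gauge function, on every orientable cusped hyperbolic surface of finite area. The measure is either zero or not $\sigma$-finite, and an explicit integral decides which. In genus $g$ with $n$ cusps, the threshold is $(\log 1/\rho)^{-d}(\log\log 1/\rho)^{D}$, where $d=6g-6+2n$ and $D$ is $d-1$ or $d-5$ according to the topology. Thus there is no exact Hausdorff gauge. There is an exact packing gauge, namely $(\log 1/\rho)^{-d}$.
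\end{abstract}

\maketitle

\section{Introduction}

McShane \cite{Mc1} discovered that the simple closed geodesics of a once-punctured hyperbolic torus satisfy
\[
\sum_{\gamma}\frac{1}{1+e^{\ell(\gamma)}}=\frac12\,,
\]
and in \cite{Mc2} he extended this to all cusped surfaces. The terms measure gaps in a horocycle, and the identity holds because the Cantor set left between the gaps has length zero. By the theorem of Birman and Series \cite{BS}, that set even has Hausdorff dimension zero. For the torus, Schmidt and Sheingorn \cite[Theorem 2]{SS} proved this directly from a tree of triples of elliptic elements; see also \cite{B}. Here we find the precise size of the set, on all surfaces.

Let $X$ be a complete orientable hyperbolic surface of finite area, of genus $g$ with $n\ge1$ cusps, and suppose that $d=6g-6+2n>0$. Fix a cusp $p$, and let $H$ be the horocycle of length one about it. For $\xi\in H$, let $r_\xi$ be the complete geodesic issuing from $p$ through $\xi$. \emph{McShane's Cantor set} is
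\[
K=\{\,\xi\in H \mid r_\xi \text{ is simple and does not end in a cusp}\,\}.
\]
(The excision intervals of \cite{SS} are translates of McShane's gaps, so the set studied there is locally similar to $K$.) A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$, and $\Hm^h$ is its Hausdorff measure. Put
\[
D=\begin{cases} d-5 & \text{if } n=1 \text{ and } g\ge2,\\ d-1&\text{otherwise,}\end{cases}
\qquad
\tau=\begin{cases}1&\text{if }(g,n)=(2,1),\\ 0&\text{otherwise.}\end{cases}
\]
Let $G(t)=t^{-1/D}(1+\log t)^{\tau}$ for $t\ge1$, and $G(t)=1$ for $0<t\le1$.

\begin{Thm}\label{main}
Let $h$ be any gauge. If
\begin{equation}\label{test}
\int_1^\infty G\big(L^{d}\,h(e^{-L})\big)\,\frac{dL}{L}
\end{equation}
diverges, then $\Hm^h(K)=0$. If it converges, then $\Hm^h$ is not $\sigma$-finite on $K$.
\end{Thm}

Evaluating the integral gives the following.

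\begin{Cor}\label{loglog}
No gauge gives $K$ positive finite Hausdorff measure. If $h(\rho)=(\log 1/\rho)^{-d}(\log\log 1/\rho)^{s}$ for small $\rho$, then $\Hm^h(K)=0$ for $s\le D$, and $\Hm^h(K)=\infty$ for $s>D$.
\end{Cor}

\begin{Thm}\label{packing}
The packing measure of $K$ for the gauge $(\log 1/\rho)^{-d}$ is positive and finite.
\end{Thm}

The proof runs as follows. Flips of ideal triangulations subdivide $H$ according to a binary tree, which for the torus is the Markoff tree. Each node has an integer level $L$, and the corresponding piece of $K$ is exponentially small in $L$. Each node also carries a $d$-dimensional polytope, whose volume we take as the mass of the piece. A typical node has mass about $L^{-d}$. A lattice point count shows that the nodes which are $t$ times heavier have total mass $O(G(t))$. This settles the convergent case.

In the divergent case we cover $K$ by heavy nodes, since these cover the most mass for a given diameter. They arise from geodesics that linger in a smallest subsurface containing $p$ that a single curve can cut off. With two or more cusps this subsurface is a pair of pants, while for $n=1$ and $g\ge2$ it has genus one; hence the two values of $D$. In genus two, a second curve can act at a second scale, and this produces the logarithm in $G$. Covering almost all of the mass would not suffice, as the remainder might have infinite $\Hm^h$-measure. We therefore lower the required heaviness as the uncovered mass shrinks, and show that $K$ is exhausted after finitely many rounds.

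\subsection{Further Remarks}
Other gauges were brought to the setting of \cite{BS} by Mess \cite[\S5]{Me}. The closest result that we know of is due to Bonahon and Zhu \cite{BZ}. They treat the space of geodesic laminations of the once-punctured torus and of the four-punctured sphere, with the Hausdorff metric $d_{\mathrm H}$ replaced by $1/|\log d_{\mathrm H}|$, and show that it has dimension $2$ and $2$-dimensional measure zero. In \cite{ZB} they conjecture that on any surface this dimension is an integer and the critical measure vanishes. Corollary~\ref{loglog} contains the analogous assertions for $K$; we make no claim about the space of laminations itself. For a related Cantor set, arising from contracted rotations, Janson and \"Oberg \cite{JO} obtain finite measure for the gauge $|\log\rho|^{-2}$ and positive measure for $|\log\rho|^{-1}$.

Several of our tools are adapted from earlier work. Flipping across a distinguished corner goes back to Mosher \cite{Mo}, and our weights record a surgery of arcs as in \cite{Ha}. Our mass is essentially Thurston's measure. The volumes of similar polytopes were studied by Borot, Charbonnier, Delecroix, Giacchetto and Wheeler \cite{BCDGW}. For one boundary component their integrability threshold is our $1+1/D$, and Proposition~\ref{tail} is a discrete endpoint estimate of the same kind. Proposition~\ref{recur} is modeled on Kerckhoff's balancing argument \cite{Ke}; see also \cite{Ga}.

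\subsection{Outline of Paper}
Section~\ref{backgr} collects standard facts. In \S\ref{tool} we construct the tree and the mass. Section~\ref{masses} estimates how often nodes are heavy, and how often they are not. The theorems are proved in \S\ref{final}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Unless stated otherwise, the positive constants $c,C$ depend only on $X$ and on a triangulation $\Delta_0$ fixed below. Geometric intersection number is denoted by $\iota$. A node of a tree counts among its own descendants.

\section{Background}\label{backgr}

\subsection{Simple Geodesics and Cusps}\label{cusps}
Let $X_0$ be the complement in $X$ of the open cusp regions bounded by horocycles of length one. Uniformize $X$ by a group $\Gamma$ so that $p$ lifts to $\infty$, with stabilizer generated by $z\mapsto z+1$. Then $H$ lifts to the line at height one. A semicircle of radius greater than $1/2$ crosses its translate, so a simple geodesic can meet a cusp region only by running straight into the cusp.

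Suppose that $r_\xi$ is simple, ends in a cusp, and has length $\lambda$ in $X_0$. The horoball at the foot of its vertical lift has diameter $\exp(-\lambda)$. Hence
\begin{equation}\label{gap}
r_{\xi'}\text{ is not simple when } 0<\dist(\xi,\xi')<\tfrac12\exp(-\lambda).
\end{equation}
Since simplicity is a closed condition, $K$ is compact.

An \emph{arc} is a simple complete geodesic from $p$ to $p$. Its \emph{ends} are the two points where it meets $H$.

\begin{Lem}\label{crown}
Suppose that an arc bounds a once-punctured monogon, or bounds an annulus together with a simple closed geodesic $\gamma$. Let $J$ be the open interval in which this region meets $H$. If $\xi\in J$ and $r_\xi$ is simple, then in the first case $r_\xi$ ends at the puncture of the monogon, and in the second it crosses $\gamma$ or spirals onto $\gamma$.
\end{Lem}

\begin{proof}
After conjugation, the vertices of a lift of the region are the integers, respectively the powers of some $\lambda>1$. A geodesic entering the region from $0$, respectively from $1$, and not of the stated kind, ends at a real point outside $[-1,1]$, respectively at a positive point outside $[\lambda^{-1},\lambda]$. It then crosses its image under $z\mapsto z+1$, respectively $z\mapsto\lambda z$.
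\end{proof}

\subsection{Triangulations and Curves}\label{curves}
A \emph{triangulation} is a maximal set $\Delta$ of disjoint arcs. It has $d+1$ arcs, and cuts $X$ into ideal triangles and $n-1$ once-punctured monogons. The three sides of a triangle are distinct, since a folded triangle would leave only one end on $H$. Every arc borders a triangle, and any two arcs are linked by a chain of adjacent triangles. The components of $H\setminus\Delta$ are the \emph{corners} of the triangles and monogons. For fixed $\Delta$, a geodesic segment in $X_0$ of length $\lambda$ that crosses $\Delta$ exactly $m$ times has $1+\lambda\asymp1+m$.

For a compactly supported measured lamination $\alpha$, let $y(\alpha)=(\iota(\alpha,f))_{f\in\Delta}$. In a triangle with sides $a,b,e$, a simple closed geodesic has $(y_a+y_b-y_e)/2$ segments joining $a$ to $b$. These \emph{cut off} the corner between $a$ and $b$: they cross every $r_\xi$ with $\xi$ in the closure of that corner. We use the following standard facts; see \cite{FLP}, \cite{PH}, and for (M2) also \cite{Mi}.
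\begin{itemize}
\item[(M1)] The map $y$ is continuous, homogeneous and injective. A vector of positive even integers that satisfies the triangle inequalities of all triangles, at least one with equality, comes from a multicurve.
\item[(M2)] The orbit of a simple closed geodesic under the pure mapping class group is dense among projective measured laminations.
\item[(M3)] Let $Z\subset X$ be a compact subsurface of genus $g-1\ge1$ bounded by one geodesic. The measured laminations in $Z$, the boundary being allowed as a leaf, form a space of dimension $6g-9$ in which weighted multicurves are dense. So, by (M1), $Z$ contains $6g-9$ simple closed geodesics with linearly independent vectors $y$.
\end{itemize}

\section{Basic Tool: Weighted Corners}\label{tool}

\subsection{The Tree Defined}

\begin{Deff}
A \emph{node} $v$ consists of a triangulation $\Delta$, a corner $I_v$ of one of its triangles $T_v$, and integer \emph{weights} $(x_f)_{f\in\Delta}$. One side $a$ of $I_v$ has weight zero, and all other arcs have positive weight. We always write $b$ for the other side of $I_v$, and $e$ for the third side of $T_v$. The \emph{level} of $v$ is $|v|=\sum_f x_f$. The \emph{type} of $v$ is $(\Delta,I_v,a)$ up to orientation preserving homeomorphism.
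\end{Deff}

There are finitely many types. The order of the ends along $H$, starting from $I_v$, identifies the arcs of any two nodes of the same type.

Erasing $e$ leaves a quadrilateral or a once-punctured bigon. This contains exactly one other arc $e'$; let $\Delta'$ be $\Delta$ with $e$ replaced by $e'$. In the first case $e'$ cuts $I_v$ in two. In the second it cuts $I_v$ in three, the middle part being the corner of a monogon. Either way, $I_v$ contains exactly two triangle corners of $\Delta'$, one with sides $a,e'$ and one with sides $b,e'$. These are the two \emph{children} of $v$. Both are given the weights
\begin{equation}\label{flip}
x'_{e'}=0,\qquad x'_a=x_e,\qquad x'_b=x_b+x_e,\qquad x'_f=x_f\ \text{ otherwise.}
\end{equation}
Their level is $|v|+x_e\le2|v|$.

\medskip
\noindent\textbf{Convention.} Fix a triangulation $\Delta_0$. Make each of its triangle corners a \emph{root}, by giving one side weight zero and all other arcs weight one. From now on, nodes are descendants of roots.

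\begin{Deff}
For an integer $L\ge d$, let $\N(L)$ be the set of nodes with $|v|\le L<|v|+x_e$. Let $N_u(L)$ be the number of descendants of $u$ in $\N(L)$.
\end{Deff}

Each infinite branch from a root meets $\N(L)$ exactly once, and $L/2<|v|\le L$ for $v\in\N(L)$.

\subsection{Levels and Lengths}
Let $\xi\in I_v$, with $r_\xi$ simple. Its first segment in $T_v$ runs from the vertex at $I_v$ to $e$, and so separates $a$ from $b$. Therefore
\begin{equation}\label{segments}
\text{every segment of $r_\xi$ in $T_v$ joins $e$ to $a$, to $b$, or to the vertex at $I_v$.}
\end{equation}
For an arc or closed geodesic $r$, put $\iota_v(r)=\sum_f x_f\,\iota(r,f)$.

\begin{Lem}\label{levels}
Let $r$ be an arc with an end $\xi\in I_v$.
\begin{enumerate}
\item The point $\xi$ is an end of the new arc $e'$ at some descendant of $v$ whose corner contains $\xi$ and whose children have level at most $|v|+\iota_v(r)$.
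\item The length of $r$ in $X_0$ is $\lesssim|v|+\iota_v(r)$.
\end{enumerate}
Furthermore, the two sides of $I_v$ have length $\lesssim|v|$ in $X_0$.
\end{Lem}

\begin{proof}
By \eqref{segments}, $\iota(r,e)-\iota(r,a)-\iota(r,b)$ is the number of ends of $r$ in $I_v$. So for a child $v'$ of $v$,
\[
|v'|-|v|\ \le\ \iota_v(r)-\iota_{v'}(r)\ \le\ 2(|v'|-|v|).
\]
Follow the descendants of $v$ whose corners contain $\xi$. By the left inequality their children have level at most $|v|+\iota_v(r)$, so there is a last one. Lemma~\ref{crown} keeps $\xi$ out of monogon corners, and (1) follows.

If $u$ is the root above $v$, the right inequality gives $\iota_u(r)\le2|v|+\iota_v(r)$. At $u$ we have $\iota(r,a)\le\iota(r,e)$, so $r$ crosses $\Delta_0$ at most $2\iota_u(r)$ times. This proves (2). Finally, a side of $I_v$ either belongs to $\Delta_0$, or is the new arc $e'$ at some ancestor $w$. In the latter case $\iota_w(e')\le2|w|$, and (2) applies.
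\end{proof}

\begin{Prop}\label{metric}
The points of $K$ correspond bijectively to the infinite branches, a point lying in all corners of its branch. For every node,
\[
\diam(K\cap I_v)\le C\exp(-c|v|),\qquad \dist(K\cap I_v,\,H\setminus I_v)\ge\exp(-C|v|).
\]
\end{Prop}

\begin{proof}
The second estimate follows from \eqref{gap} and Lemma~\ref{levels}.

For the first, fix a lift of $I_v$ to the line at height one. For $\xi\in K\cap I_v$, let $\tilde r_\xi$ be the vertical lift through it. For each ancestor $w$ of $v$, let $\tilde T_w$ be the lift of $T_w$ that $\tilde r_\xi$ enters from $\infty$; this does not depend on $\xi$. Start with a list containing one lift of each of the $d$ arcs of positive weight at the root. On passing from $w$ to its child, every member of the list that projects to the arc $e$ of $w$ is the side opposite $\phi(\infty)$ in a triangle $\phi\tilde T_w$, with $\phi\in\Gamma$. Replace it by the other two sides. By \eqref{flip}, the list always contains $x_f$ lifts of $f$, with multiplicity. Thus $|v|-d$ replacements have been made on reaching $v$.

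By \eqref{segments}, the lifts of $r_\xi$ crossing a replaced side form the disjoint union of three sets: those crossing one new side, those crossing the other, and $\{\phi\tilde r_\xi\}$. Hence, for the replacements descending from an original member $\tilde f$, the geodesics $\phi\tilde r_\xi$ are distinct and all cross $\tilde f$. So $\tilde r_\xi$ crosses the $|v|-d$ distinct lifts $\phi^{-1}\tilde f$ of arcs of $\Delta_0$, and these do not depend on $\xi$.

We may assume that $|v|>d$. The last of these crossings is at height $\lesssim\exp(-c|v|)$. Any other $\tilde r_{\xi'}$ crosses the same lift. Both crossing points lie on the part of that lift over $X_0$, so they are at bounded hyperbolic distance. The first estimate follows.

By Lemma~\ref{crown}, each point of $K$ determines a branch. Conversely, along a branch the ends of the new arcs accumulate at some $\xi$, and $\xi\in K$ by \eqref{gap}. As $\xi$ is not the end of an arc, it lies in each open corner of the branch. It is unique by the first estimate.
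\end{proof}

\subsection{Cones and Masses}

\begin{Deff}
The \emph{cone} $C_v$ consists of the $y\in[0,\infty)^\Delta$ that satisfy the triangle inequalities of every triangle of $\Delta$, together with $y_e=y_a+y_b$. Put $\ell(y)=\sum_f x_fy_f$ and $P_v=\{y\in C_v\mid \ell(y)\le1\}$. The \emph{mass} $\mu(v)$ is the $d$-dimensional volume of $P_v$, normalized so that the integer points of the hyperplane $y_e=y_a+y_b$ have covolume one.
\end{Deff}

Since $y_a\le y_e$, the polytope $P_v$ is bounded. Let $y^\circ$ have entries $4,4,8$ on $a,b,e$, and $6$ elsewhere. All triangle inequalities other than $y_e\le y_a+y_b$ are strict at $y^\circ$. So $C_v$ has dimension $d$.

We identify the hyperplanes of a node and of its child by the coordinates on the $d$ common arcs. This respects integer points and, by \eqref{flip}, it respects $\ell$. Thus all cones below a root lie in one space, with one lattice and one linear form $\ell$.

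\begin{Lem}\label{split}
A hyperplane cuts $C_v$ into the cones of its two children. If $y\in C_v$ vanishes on a side of $I_v$, then $y$ lies in the cone of the child that retains this side.
\end{Lem}

\begin{proof}
Let the new triangles have sides $a,a^*,e'$ and $b,b^*,e'$. In the bigon case they coincide, with $a^*=b$ and $b^*=a$. In the common coordinates, the conditions on $C_v$ from the region of the flip are
\[
|y_{a^*}-y_{b^*}|\le y_a+y_b\le y_{a^*}+y_{b^*}.
\]
The child retaining $a$ has $y_{e'}=y_{a^*}-y_a$, and its conditions are
\[
|y_b-y_{b^*}|\le y_{a^*}-y_a\le y_b+y_{b^*}.
\]
The latter are equivalent to the former together with $y_{b^*}-y_b\le y_{a^*}-y_a$. The other child has the reverse inequality. This inequality is nontrivial, since $a\ne a^*,b$. It holds on $C_v$ when $y_a=0$, and its reverse holds when $y_b=0$.
\end{proof}

Mass is therefore additive. By Proposition~\ref{metric}, there is a finite Borel measure $\mu$ on $K$ with $\mu(K\cap I_v)=\mu(v)$.

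\begin{Lem}\label{volume}
Let $v$ be a node.
\begin{enumerate}
\item There are independent integer vectors $q_1,\dots,q_d\in C_v$ with $\mu(v)\lesssim\prod_i\ell(q_i)^{-1}$.
\item For any independent integer vectors $q_1,\dots,q_m\in C_v$, where $0\le m\le d$,
\[
\mu(v)\gtrsim|v|^{-d}\prod_{i=1}^m\frac{|v|}{\ell(q_i)}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
As there are finitely many types, $C_v$ is a union of boundedly many simplicial cones, spanned by integer vectors with bounded entries. The simplex with vertices $0$ and $q_i/\ell(q_i)$ has volume $|\det(q_i)|/(d!\prod\ell(q_i))$. This gives (1). For (2), complete the given vectors to a basis using the spanning vectors, for which $\ell\lesssim|v|$. The determinant is a nonzero integer.
\end{proof}

\section{Masses along the Tree}\label{masses}

\subsection{Heavy Nodes are Rare}
For $S\subset\Delta$, let $\delta(S)$ be the dimension of the face of $C_v$ consisting of the vectors supported in $S$. Put $\omega(S)=|S|-\delta(S)$.

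\begin{Lem}\label{defect}
If $S$ is a nonempty proper subset of $\Delta$, then $\omega(S)\ge1$ and $\delta(S)\le D\,\omega(S)$. Equality in the second inequality occurs for at most $1+\tau$ values of $|S|$.
\end{Lem}

\begin{proof}
Some triangle is \emph{mixed}, in that it has sides both in $S$ and outside $S$. It forces a relation $y_f=0$ or $y_f=y_{f'}$, according as one or two of its sides lie in $S$. So $\omega(S)\ge1$. If $D=d-1$, the result follows, with equality only if $|S|=d$.

Now let $n=1$ and $g\ge2$. If $\omega(S)\ge2$, then $\delta(S)\le d-2\le2D$, and equality requires $g=2$ and $|S|=d$. It remains to show that $\omega(S)=1$ implies $|S|\le d-4=D+1$. We may assume that $|S|\ge3$. A relation $y_f=0$ would give $\delta(S)=\delta(S\setminus\{f\})\le|S|-2$. So each mixed triangle has two sides in $S$, and these are the same two, $f$ and $f'$, for all of them. If there were two mixed triangles, then $f$ and $f'$ would border no others, and the nonempty set $S\setminus\{f,f'\}$ would have no mixed triangle. Thus there is just one.

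If $k$ triangles have no side in $S$, it follows that $2|\Delta\setminus S|=3k+1$. So $k$ is odd, and $k\neq1$ because a triangle has three distinct sides. Hence $|\Delta\setminus S|\ge5$.
\end{proof}

\begin{Prop}\label{tail}
For all $t>0$, the nodes $v\in\N(L)$ with $\mu(v)\ge tL^{-d}$ have total mass $\lesssim G(t)$. The constant depends only on $(g,n)$.
\end{Prop}

\begin{proof}
Below a given root, a node is determined by its type and weights. Indeed, the root is recognized by its level $d$. At any other node, flipping the arc of weight zero recovers the triangulation and corner of the parent. By \eqref{flip}, the side of this corner with the smaller weight $x'$ is $a$, and that weight is $x_e$. So we know the type and weights of the parent, and which child was taken. Now iterate.

For $v\in\N(L)$, put $s=L-|v|<x_e$. Define $z$ from $x$ by adding $s$ to $x_a$ and to $x_b$, and subtracting $s$ from $x_e$. Then $\sum z_f=L$, and $z$ determines $x$ since $z_a=s$. On $C_v$ we have $\ell(y)=\sum z_fy_f\asymp\sum(z_f+1)y_f$, because only $z_a$ can vanish and $y_a\le y_e$.

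Fix a root, a type, and an ordering $f_0,\dots,f_d$ of the arcs. Consider the nodes for which $\zeta_k=z_{f_k}+1$ is nonincreasing in $k$. For $1\le k\le d$, let
\[
m_k=\lfloor\log_2(\zeta_{k-1}/\zeta_k)\rfloor,\quad S_k=\{f_k,\dots,f_d\},\quad \delta_k=\delta(S_k),\quad \omega_k=\omega(S_k).
\]
Then $\zeta_k\asymp L\,2^{-m_1-\dots-m_k}$. As $\zeta_0$ is determined by the others, the number of nodes with given $(m_k)$ is $\lesssim L^d\,2^{-\sum m_k|S_k|}$.

A nonzero integer vector $q\in C_v$ has $\ell(q)\gtrsim L\prod2^{-m_k}$, the product being over those $k$ for which $q$ is supported in $S_k$. Among independent vectors, at most $\delta_k$ are supported in $S_k$. So Lemma~\ref{volume}(1) gives $\mu(v)\lesssim L^{-d}2^{N}$, where $N=\sum m_k\delta_k$. It therefore suffices to bound the sum of $2^{-\sum m_k\omega_k}$ over all $(m_k)$ with $N\ge\log_2t-C$.

Call $k$ critical if $\delta_k=D\omega_k$. By Lemma~\ref{defect},
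\[
2^{-\sum m_k\omega_k}\le2^{-N/D}\prod_{k\text{ not critical}}2^{-m_k/D}.
\]
At most $1+\tau$ indices are critical, and they have $\delta_k\ge1$. So, given $N$ and the other $m_k$, there are at most $(N+1)^\tau$ choices for the critical ones. The sum is thus $\lesssim\sum(N+1)^\tau2^{-N/D}$, taken over $N\ge\max(0,\log_2t-C)$, and this is $\lesssim G(t)$.
\end{proof}

\begin{Cor}\label{count}
If $L\ge d|u|$, then $N_u(L)\gtrsim(L/|u|)^d$.
\end{Cor}

\begin{proof}
For a large fixed $t$, at least half of the mass of a root lies in nodes of $\N(L')$ of mass at most $tL'^{-d}$. So a root has $\gtrsim L'^d$ descendants in $\N(L')$. Apply this, with $L'=\lfloor L/|u|\rfloor$, to the root obtained by resetting the positive weights of $u$ to one. By \eqref{flip}, restoring the true weights multiplies levels by at most $|u|$. We obtain $\gtrsim L'^d$ descendants of $u$ with disjoint corners and levels at most $L$.
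\end{proof}

\subsection{Balanced Nodes Recur}
Label the arcs other than $a$ by $1,\dots,d$, and use the corresponding $y_f$ as coordinates. On passing to a child, let $a$ inherit the label of $e$. Call the label $\beta$ of $b$ the \emph{receiver}, and the label $\eta$ of $e$ the \emph{donor}. For either child, a step is then
\[
x_\beta\mapsto x_\beta+x_\eta,\qquad y_\eta\mapsto y_\eta-y_\beta,
\]
with all else unchanged. One child has receiver $\beta$, and the other has receiver $\eta$.

\begin{Lem}\label{steer}
Divide the labels of a node $u$ into \emph{large} and \emph{small} ones, both kinds occurring. Let $F$ be the face of $C_u$ on which all large coordinates vanish, and suppose that $F\ne\{0\}$. Then within a bounded number of steps, $u$ has a descendant $w$ with $F\subset C_w$ such that either
\begin{itemize}
\item[(a)] the receiver of $w$ is small; or
\item[(b)] the receiver of $w$ is large, and along the branch from $w$ that always retains this receiver, every donor is small.
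\end{itemize}
\end{Lem}

\begin{proof}
The assertion depends only on the labeled type of $u$ and the division of the labels, so it suffices to show that $w$ exists. We may assume that the receiver of $u$ is large. Let $\mathcal S$ be the subtree of descendants reached from $u$ along paths all of whose nodes have large receivers. By Lemma~\ref{split}, all cones of $\mathcal S$ contain $F$. A step from a node of $\mathcal S$ does not change the coordinates of points of $F$.

Suppose that no node of $\mathcal S$ satisfies (b). Within $\mathcal S$, a step with small donor must retain the receiver. If a labeled type were repeated in a run of such steps, the run could be continued periodically, giving (b). So there is an $R$ such that no path in $\mathcal S$ has $R$ consecutive small donors.

Let $q$ be an integer vector in the relative interior of $F$. By Lemma~\ref{volume}(2), the nodes of $\mathcal S\cap\N(L)$ have mass $\gtrsim L^{1-d}/\ell(q)$. By Proposition~\ref{tail}, their total mass tends to zero. Thus the vectors lying in all cones of some infinite branch of $\mathcal S$ form a null set. For large $N$, choose $y=Nq+y'$ outside this set, where $y'\in C_u$ has coordinates at most one. Follow a branch whose cones contain $y$, up to the first node $w$ with small receiver.

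Along this path the large coordinates of $y$ remain nonnegative, so they drop by at most $d$ in total. A step with small donor lowers a small coordinate by $y_\beta\le1$. Unless it is among the last $R$ steps, it is followed within $R$ steps by one with the same receiver and a large donor, which lowers a large coordinate by the same amount. So the small coordinates drop by at most $2Rd$ in total.

Consequently, in the coordinates of $w$, the vector $q$ is within $O(1/N)$ of $C_w$. Only finitely many closed cones can occur in these coordinates, so $q\in C_w$ when $N$ is large. The sibling of $w$ lies in $\mathcal S$, so its cone contains $F$. Thus $F$ lies on one side of the hyperplane separating the two siblings, and its relative interior point $q$ lies on that hyperplane. Hence all of $F$ does, and $F\subset C_w$.
\end{proof}

\begin{Prop}\label{recur}
There are constants $Q,\Theta,c_0$ with the following property. Call $v\in\N(L)$ \emph{balanced} if $\mu(v)\le\Theta L^{-d}$. For every node $u$ and every $L\ge Q|u|$, the balanced descendants of $u$ in $\N(L)$ have total mass at least $c_0\mu(u)$.
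\end{Prop}

\begin{proof}
It suffices to prove that
\begin{equation}\label{many}
N_u(L)\gtrsim\mu(u)L^d\quad\text{whenever $L/|u|$ exceeds a suitable constant.}
\end{equation}
Indeed, at least half of these descendants then have mass $\lesssim L^{-d}$, and each has mass $\gtrsim L^{-d}$ by Lemma~\ref{volume}(2).

We prove the following by downward induction on $m$: for each $M\ge1$, \eqref{many} holds, with constants depending on $M$, for all $u$ having $m$ weights of size at least $|u|/M$. The case $m=1$, $M=d$ covers every node. Call the $m$ labels in question large, call the rest small, and define $F$ as above.

Take $q_1,\dots,q_d$ from Lemma~\ref{volume}(1). Each $q_i\notin F$ has $\ell(q_i)\ge|u|/M$. If $F=\{0\}$, then $\mu(u)\lesssim|u|^{-d}$, and Corollary~\ref{count} gives \eqref{many}. This includes the case $m=d$. Otherwise, take $w$ from Lemma~\ref{steer}. Then $|w|\asymp|u|$. Applying Lemma~\ref{volume}(2) to $w$ and those $q_i$ that lie in $F$ gives $\mu(w)\gtrsim\mu(u)$.

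We claim that at least half of the mass of $w$ lies in disjoint descendants of level $\lesssim|u|$ with small receivers. In case (a), take $w$ itself. In case (b), let $w=w_0,w_1,\dots$ be the branch retaining the receiver $\beta$. Along it the function $y_\beta$ is unchanged, and only the weight $x_\beta$ grows. Let $y^*=y^\circ/\ell(y^\circ)\in P_w$, so that $y^*_\beta\gtrsim1/|w|$, and define $\lambda\in(0,1)$ by $(1-\lambda)^d=1/2$. The subset $(1-\lambda)P_w+\lambda y^*$ has half of the volume of $P_w$, and on it $y_\beta\ge\lambda y^*_\beta$. Let $w_s$ be the first node with $x_\beta>1/(\lambda y^*_\beta)$. Then $|w_s|\lesssim|w|$, and $P_{w_s}$ misses this subset. The siblings of $w_1,\dots,w_s$ now prove the claim.

From each node of the claim, follow every branch until some small label first has weight at least $|u|/M$. A step with small receiver and large donor achieves this at once. So all earlier steps involve only small labels, and no large weight changes. The process ends, since the weights grow, and it ends at level $\lesssim|u|$. The terminal nodes have disjoint corners and total mass $\gtrsim\mu(u)$, and each has $m+1$ weights comparable to its level. Summing \eqref{many} over them completes the induction.
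\end{proof}

\subsection{Constructing Heavy Nodes}

\begin{Lem}\label{arcs}
Let $v$ be a node.
\begin{enumerate}
\item If $D=d-1$, there is an arc $r$ with an end in $I_v$ and $\iota_v(r)\lesssim|v|$. If $n\ge2$, it can be chosen to bound a once-punctured monogon.
\item If $D=d-5$, there is a simple closed geodesic $\gamma$ cutting $X$ into a piece $Y$ of genus one containing $p$ and a compact piece $Z$, with the following properties. In $Z$ there are $D$ simple closed geodesics with independent vectors $y$ and with $\iota_v\lesssim|v|$. In $Y$ there are distinct arcs $r_1,r_2,\dots$, each with both ends in $I_v$ and each bounding an annulus with $\gamma$, such that $\iota_v(r_s)\lesssim s^{1/4}|v|$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\iota_v(r)\le|v|\,\iota(r,\Delta)$, and there are finitely many types. So it suffices to treat one node of each type, with constants depending on that node. For the once-punctured torus, take $r=e'$.

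On any other surface no two triangles have the same three sides. So the multicurve with vector $y^\circ$ meets every arc of $\Delta$, and cuts off every triangle corner except $I_v$. These positivity conditions are open. By (M2), they are met by a simple closed geodesic $\gamma$ of any prescribed topological type. Using Lemma~\ref{crown}, every arc disjoint from $\gamma$ then has both ends in $I_v$. For (1), let $\gamma$ bound a pair of pants with $p$ and another cusp, and let $r$ be the arc in this pair of pants.

For (2), choose $\gamma$ of the stated type, and take the closed geodesics from (M3). Fix a twice-punctured hyperbolic torus $X'$, with cusps $p'$ and $p''$; for it, $d=4$. Corollary~\ref{count}, part (1) and Lemma~\ref{levels}(2), all applied to $(X',p')$, give for large $L$ at least $cL^4$ arcs that bound a monogon about $p''$ and have length $\lesssim L$ in $X'_0$. Remove the cusp region of $p''$, and map the rest of $X'$ onto $Y$ by a diffeomorphism that is isometric on the cusp region of $p'$. This map is Lipschitz. After straightening, the images are distinct arcs in $Y$. Each bounds an annulus with $\gamma$, and crosses $\Delta$ at most $CL$ times. Now list all arcs of $Y$ bounding an annulus with $\gamma$, in order of their intersection numbers with $\Delta$.
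\end{proof}

Let $\Lambda$ be a large integer, fixed in the next proof. Call a triple of integers $(j,i,k)$ \emph{admissible} if $j\le i\le k-\Lambda$, where we require $i=j$ when $\tau=0$. Its \emph{depth} is $m=(k-j)+\tau(k-i)$.

\begin{Prop}\label{families}
For $v\in\N(2^j)$ and an admissible triple $(j,i,k)$ of depth $m$, there is a set $\mathcal F(v,i,k)\subset\N(2^k)$ of descendants of $v$ such that:
\begin{enumerate}
\item each member $w$ has $\mu(w)\gtrsim2^{Dm-dk}$, and $C_w$ contains a nonzero integer vector with $\ell\lesssim2^j$;
\item the total mass of the members is $\gtrsim2^{-m-dj}$;
\item for $i\ne i'$, the corners of $\mathcal F(v,i,k)$ are disjoint from those of $\mathcal F(v,i',k')$.
\end{enumerate}
\end{Prop}

\begin{proof}
At any node, consider the face $y_a=0$ of the cone. Near the vector that is $0$ on $a$ and $1$ elsewhere, the only constraint on this face is that, in each triangle bordering $a$, the other two sides have equal coordinates. So its dimension is at least $d-2$. It is $d-1$ if $a$ bounds a monogon or if $(g,n)=(1,1)$. The face is spanned by integer vectors for which $\ell$ is at most a constant times the level. By Lemma~\ref{split}, it lies in the cones of all descendants that retain this side.

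\emph{The case $D=d-1$.} By Lemma~\ref{levels}(1), the arc $r$ of Lemma~\ref{arcs} appears as the side of weight zero of a descendant of $v$ of level $\lesssim2^j$. Retain this side until reaching a node $w\in\N(2^k)$; this is possible if $\Lambda$ is large. Then $C_w$ contains $d-1$ independent integer vectors with $\ell\lesssim2^j$. Lemma~\ref{volume}(2) gives $\mu(w)\gtrsim2^{Dm-dk}=2^{-m-dj}$. Take $\mathcal F=\{w\}$.

\emph{The case $D=d-5$.} Let $J_s$ be the interval in which the annulus between $r_s$ and $\gamma$ meets $H$. By Lemma~\ref{crown}, no arc in $Y$ has an end in $J_s$. So these intervals are pairwise disjoint. By Lemma~\ref{levels}(1), both ends of $r_s$ appear as endpoints of corners by level $Cs^{1/4}2^j$. Choose one end. When it appears, there is a child on each side of it, since $n=1$. Take the child on the side of $J_s$, and then always retain $r_s$. If $2^k\ge Cs^{1/4}2^j$, we reach a node $w(s,k)\in\N(2^k)$. Its corner does not contain the other end of $r_s$, and so lies in $J_s$.

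The closed geodesics in $Z$ miss $r_s$. So they cut off none of the corners on the path from $v$ to $w(s,k)$, and their vectors lie in all of these cones. The cone of $w(s,k)$ thus contains $D$ independent integer vectors with $\ell\lesssim2^j$.

If $g\ge3$, take the nodes $w(s,k)$ with $s\le16^{k-j-\Lambda}$. Each has mass $\gtrsim2^{Dm-dk}$. Since $D+4=d-1$, the total is $\gtrsim2^{-m-dj}$.

If $g=2$, then $d=8$ and $D=3$. Take the nodes $w(s,k)$ with $16^{i-j}\le s<16^{i-j+1}$. These ranges are disjoint for distinct $i$, which gives (3). The face $y_{r_s}=0$ supplies six independent integer vectors with $\ell\lesssim2^i$. Three of them can be added to the three from $Z$, preserving independence. Each mass is therefore $\gtrsim2^{3(k-j)+3(k-i)-8k}=2^{Dm-dk}$, and the total is $\gtrsim2^{4(i-j)+3m-8k}=2^{-m-8j}$.
\end{proof}

\section{Final Arguments}\label{final}

The function $G$ is bounded, and satisfies $G(\lambda t)\asymp G(t)$ for fixed $\lambda>0$. Also,
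\begin{equation}\label{decay}
G(t)\lesssim(s/t)^{1/(2D)}\,G(s)\qquad(1\le s\le t).
\end{equation}
As $h$ is monotone, it follows that for any $\lambda>0$ the integral \eqref{test} converges if and only if $\sum_kG(\psi_k)$ does, where
\begin{equation}\label{psi}
\psi_k=2^{dk}\,h\big(\exp(-\lambda2^k)\big).
\end{equation}

\subsection{Lower Bound: Convergent Integrals, Packing Measure}
For $\xi\in K$ and large $k$, let $v_k(\xi)$ be the node of $\N(2^k)$ on its branch. By Proposition~\ref{metric}, closed balls in $H$ satisfy
\begin{equation}\label{balls}
\mu(B(\xi,\rho))\le\mu(v_k(\xi))\qquad\text{for }\rho<\exp(-C2^k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, convergent case]
Take $\lambda=2C$ in \eqref{psi}, and let $\varepsilon>0$. By Proposition~\ref{tail} and the Borel--Cantelli Lemma, $\mu$-almost every $\xi$ satisfies $\mu(v_k(\xi))<\varepsilon\psi_k2^{-dk}$ for all large $k$. Then \eqref{balls} gives $\mu(B(\xi,\rho))\le\varepsilon h(\rho)$ for $\exp(-C2^{k+1})\le\rho<\exp(-C2^k)$, and so for all small $\rho$. By the mass distribution principle, $\Hm^h(E)\ge\mu(E)/\varepsilon$ for every Borel set $E\subset K$. As $\varepsilon$ is arbitrary, sets of finite $\Hm^h$-measure are $\mu$-null. Countably many of them cannot cover $K$.
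\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
Let $h(\rho)=(\log1/\rho)^{-d}$, a doubling gauge. We use the density theorem of Taylor and Tricot \cite{TT}, which concerns $\liminf_{\rho\to0}\mu(B(\xi,\rho))/h(\rho)$. The packing measure of $K$ is finite if this lower density is bounded away from zero on $K$. It is positive if the lower density is bounded above on a set of positive mass.

By Proposition~\ref{metric}, $B(\xi,\rho)$ contains $K\cap I_v$ for some node of level $\lesssim\log1/\rho$. So Lemma~\ref{volume}(2) gives the first condition. For a large fixed $t$, Proposition~\ref{tail} shows that each set $\{\xi\mid\mu(v_k(\xi))\le t2^{-dk}\}$ has mass at least $\mu(K)/2$. So does the set of points lying in infinitely many of these. Now \eqref{balls} gives the second condition.
\end{proof}

\subsection{Upper Bound: Divergent Integrals}
The remaining case rests on the following covering statement, which we prove last.

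\begin{Prop}\label{cover}
There are constants $C_1>0$ and $0<c_1<1$ with the following property. Let $u\in\N(2^{k_0})$, and let numbers $t_k\ge1$, for $k_0<k\le k_1$, satisfy $\sum G(t_k)\ge C_1$. Then $u$ has descendants with disjoint corners, of total mass at least $c_1\mu(u)$, each of which lies in $\N(2^k)$ and has mass at least $c_1t_k2^{-dk}$ for some $k$ in this range.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{main}, divergent case]
By Proposition~\ref{metric}, we can choose $\lambda$ in \eqref{psi} so that, for large $k$ and $w\in\N(2^k)$, the \emph{cost} $h(\diam(K\cap I_w))$ is at most $\psi_k2^{-dk}$. Put $\theta=\sqrt{1-c_1}$. Fix $\varepsilon>0$ and a large $k_0$.

We cover $K$ in rounds $\nu=0,1,\dots$. At the start of round $\nu$, the uncovered set is a union of sets $K\cap I_u$ with $u\in\N(2^{k_\nu})$, and has mass at most $\theta^{2\nu}\mu(K)$. For $k>k_\nu$, put
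\[
t_k=\theta^\nu\psi_k/\varepsilon .
\]
If some $t_k<1$, cover all that remains by nodes of $\N(2^k)$, and stop. Otherwise, let $k_{\nu+1}$ be least such that $\sum_{k_\nu<k\le k_{\nu+1}}G(t_k)\ge C_1$; it exists because the series diverges. Apply Proposition~\ref{cover} to each uncovered $u$, add the resulting nodes to the cover, and begin the next round.

In either case, a node $w\in\N(2^k)$ used in round $\nu$ has $\mu(w)\gtrsim t_k2^{-dk}$. (In the stopping case this is Lemma~\ref{volume}(2).) Its cost is thus $\lesssim\varepsilon\theta^{-\nu}\mu(w)$. So the round costs $\lesssim\varepsilon\theta^\nu$, and all rounds together cost $\lesssim\varepsilon$.

Suppose that the process never stops. In each round, the sum of the $G(t_k)$ is at most $C_1+\sup G$. Once $\theta^\nu\le\varepsilon$, \eqref{decay} gives
\[
\sum_{k_\nu<k\le k_{\nu+1}}G(\psi_k)\lesssim(\theta^\nu/\varepsilon)^{1/(2D)}.
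\]
This is summable in $\nu$, contrary to the divergence of $\sum G(\psi_k)$. So the process stops, and all of $K$ is covered. Letting $k_0\to\infty$ gives $\Hm^h(K)\lesssim\varepsilon$, and hence $\Hm^h(K)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
Let $m_k$ be the least integer with $m_k\ge4\Lambda$ and $2^{Dm_k}\ge t_k$. Then $m_k^\tau2^{-m_k}\asymp G(t_k)$. Discard those $k$ for which $k-m_k<k_0+\log_2Q$. They have $G(t_k)\lesssim2^{-(k-k_0)/2}$, so their total contribution to $\sum G(t_k)$ is bounded.

For each remaining $k$, list the admissible triples $(j,i,k)$ of depth $m_k$. There are $\gtrsim m_k^\tau$ of them: when $\tau=1$, the difference $k-i$ can be any integer in $[\Lambda,m_k/2]$. All of them have $j\ge k-m_k$, and so $2^j\ge Q|u|$. The sum of $2^{-m_k}$ over the listed triples is at least $cC_1-C$.

We thin the list twice. First, for each pair $(j,i)$ keep only the least $k$. Since depth increases strictly with $k$, at least half of the sum survives. Second, keep only those $j$ in one residue class modulo an integer $M$, to be fixed below independently of $C_1$. For a suitable class, a fraction at least $1/M$ survives. We can then choose $C_1$ so that the remaining sum is at least one.

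Now go through the values of $j$ in increasing order. At stage $j$, call a balanced descendant $v\in\N(2^j)$ of $u$ \emph{free} if it is not a descendant of a node selected at an earlier stage. For each free $v$ and each listed $(j,i,k)$, select all of $\mathcal F(v,i,k)$. By Proposition~\ref{families}(1), each selected node has the required mass.

The corners selected at one stage are disjoint, by Proposition~\ref{families}(3). Suppose that a free $v$ were an ancestor of a node selected earlier. Then $C_v$ would contain a nonzero integer vector with $\ell\lesssim2^{j-M}$, and Lemma~\ref{volume}(2) would give $\mu(v)\gtrsim2^{M-dj}$. We fix $M$ so large that this is impossible for a balanced node. Thus all selected corners are disjoint.

If the total selected mass is at least $c_0\mu(u)/2$, we are done. If not, Proposition~\ref{recur} shows that at every stage the free nodes have mass at least $c_0\mu(u)/2$. As these nodes are balanced, Proposition~\ref{families}(2) shows that each $\mathcal F(v,i,k)$ has mass $\gtrsim2^{-m_k}\mu(v)$. Summing over the free nodes and over the list, the selected mass is $\gtrsim\mu(u)$ in this case as well.
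\end{proof}

\end{document}
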